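\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{THE NUMBER OF INPUTS IN LARGE BELL VIOLATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-party Bell inequality with $n$ outputs, or one tested in local dimension
$n$, can be violated by a factor of at most $O(n)$. We determine how many inputs
are needed to approach this bound. With $N$ inputs the violation is
$O(n^{1/2}N^{1/4}\log N)$, and an example with $n^2$ inputs has violation of
order at least $n/\log^2 n$. Thus the threshold is $n^2$, up to logarithmic
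factors. The best earlier construction used about $n^8$ inputs. For nonlocal
games, where winning probabilities are compared, the answer is different: a
violation $n^{1-o(1)}$ is possible if and only if the number of inputs grows
faster than every power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality implies that entanglement raises the value of a
two-party Bell expression with binary outputs by at most a constant factor. With
more outputs this factor, called the violation, is unbounded. It is $O(n)$ when
the parties have $n$ outputs \cite{JP}, and also when they share a state of local
dimension $n$ \cite{JPPVW}. Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} showed
that the Khot--Vishnoi game comes within a factor $\log^2 n$ of both bounds. That
game has $2^n/n$ inputs, and they asked whether a nearly linear violation is
possible with linearly many. With $n$ inputs, Junge and Palazuelos \cite{JP} had
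obtained $\sqrt n/\log n$; see also \cite{Reg}. Later, Junge, Oikhberg and
Palazuelos \cite{JOP} reduced the Khot--Vishnoi example to about $n^8$ inputs,
keeping the violation $n/\log^2n$ but allowing coefficients of both signs. In the
other direction, the only published restriction we know is that $N$ inputs give
violation $O(N)$ \cite{JP}.

In this paper we find the number of inputs required for a violation
$n^{1-o(1)}$, both with and without signs. Our main theorem bounds the violation
by $Cn^{1/2}N^{1/4}\log(2N)$. An example built from random bases reaches
$n/(C\log^2n)$ with $N=n^2$. So for general Bell inequalities the answer is $n^2$,
up to logarithmic factors. We then show that the signs in \cite{JOP} cannot be
avoided. For a game with at most $n^c$ inputs, the ratio of the quantum to the
classical winning probability is at most $Cn^{1-1/(Cc\log c)}$. A game played
with quadratic forms shows that $n^{1-C/\sqrt c}$ can be reached. So for games a
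superpolynomial number of inputs is both necessary and sufficient.

The upper bounds come from the argument by which Randrianantoanina \cite{Ran}
factored absolutely summing operators on $C^*$-algebras through the Schatten
class $S_4$. There the operator is written as $T=LJ^*\theta J$, where the Hilbert
space of a state serves to map the algebra into its own predual. The values of
$L^*$ lie in the algebra, so $T$ can be applied to them. This second use of the
hypothesis controls $KK^*$, where $K=LJ^*\theta$, and gives $K\in S_4$. Here the
classical bound of the Bell inequality replaces the summing property. The
measurement operators of one party are used once as observables, and once as
states on which the inequality is tested again. The result is an estimate for a
square, and the exponent $1/4$ follows. For games we use the same self-dual
factorization with a higher Schatten class in place of $S_4$. We combine it with
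the principle of Arora, Barak and Steurer \cite{ABS} that a graph with many large
eigenvalues has a small set that expands poorly.

For background on Bell inequalities see \cite{PV}, and for Grothendieck's
inequality see \cite{Pis}. The letter $C$ denotes an absolute constant that may
change from line to line, and $n\geq2$ throughout.

\section{Preliminaries}

We first fix the terminology and then prove three lemmas needed in Section~3.

Two parties, Alice and Bob, each have $N$ inputs, and each input has a finite set
of outputs. Let $\Omega_A$ be the set of Alice's input--output pairs
$\alpha=(x,a)$, and $\Omega_B$ the set of Bob's pairs $\beta=(y,b)$. A
\emph{response} is a function $f\geq0$ on one of these sets with $\sum_af(x,a)=1$
for every input $x$. It is a \emph{subresponse} if these sums are at most $1$.

\begin{definition}
A \emph{Bell functional} is a real matrix $M$ indexed by
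$\Omega_A\times\Omega_B$. Write
$M(f,g)=\sum_{\alpha,\beta}M(\alpha,\beta)f(\alpha)g(\beta)$. The \emph{classical
value} $\omega(M)$ is the maximum of $|M(f,g)|$ over responses $f,g$. A
\emph{game} is a Bell functional with nonnegative entries.
\end{definition}

After scaling, the value of a game is a winning probability. The value of a
general functional is, after scaling, the deviation of a winning probability from
$1/2$; see \cite{BRSW}.

\begin{definition}
A \emph{strategy} consists of a unit vector $\psi$ in a tensor product of two
finite dimensional Hilbert spaces, and positive operators $E_\alpha$ and
$F_\beta$ on the two factors, with $\sum_aE_{x,a}=1$ and $\sum_bF_{y,b}=1$ for
all $x,y$. We put
$$P(\alpha,\beta)=\langle\psi,(E_\alpha\otimes F_\beta)\psi\rangle,\qquad
\langle M,P\rangle=\sum_{\alpha,\beta}M(\alpha,\beta)P(\alpha,\beta).$$
The strategy has \emph{size at most $n$} if every measurement has at most $n$
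nonzero operators, or if both spaces have dimension at most $n$.
\end{definition}

\begin{definition}
Let $v(N,n)$ be the supremum of $|\langle M,P\rangle|/\omega(M)$ over Bell
functionals with at most $N$ inputs per party and $\omega(M)>0$, and over
strategies of size at most $n$. Let $v_+(N,n)$ be the same supremum restricted to
games.
\end{definition}

Upper bounds on $v$ and $v_+$ therefore apply to $n$ outputs in any dimension,
and to dimension $n$ with any number of outputs. Our examples will have $n$
outputs and dimension $n$ at the same time.

A strategy of size at most $n$ satisfies
\begin{equation}\label{size}
\sum_a\|E_{x,a}\|\leq n,\qquad \sum_b\|F_{y,b}\|\leq n .
\end{equation}
Compress to the supports of the Schmidt decomposition of $\psi$ and transpose
Bob's operators. We may then assume that all operators act on one space and that
\begin{equation}\label{selfdual}
P(\alpha,\beta)=\Tr(DE_\alpha DF_\beta),
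\end{equation}
where $D$ is diagonal, positive and invertible, with $\Tr D^2=1$. The formula
$\langle A,B\rangle=\Tr(DADB)$ defines a real inner product on Hermitian
matrices. It plays the part of the inner product of a state in \cite{Ran}.

The first lemma combines Grothendieck's inequality with a standard normalization
(compare \cite{JPPVW}).

\begin{lemma}\label{GT}
For every Bell functional $M$ there is a Bell functional $M'$ with
$\langle M',P\rangle=\langle M,P\rangle$ for all strategies, such that every
function $h$ from $\Omega_A$ into a Hilbert space satisfies
\begin{equation}\label{test}
\sum_y\max_b\Big\|\sum_\alpha M'(\alpha,(y,b))\,h(\alpha)\Big\|
\leq C\,\omega(M)\max_x\sum_a\|h(x,a)\| .
\end{equation}
\end{lemma}

\begin{proof}
Fix a deterministic response $\delta$ and an input $x_0$. For real $f$ put
$s_x(f)=\sum_af(x,a)$ and
$$Qf(x,a)=f(x,a)+(s_{x_0}(f)-s_x(f))\,\delta(x,a).$$
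Suppose that $\sum_a|f(x,a)|\leq1$ for all $x$. Then the two functions
$\hat f^{\pm}=f^\pm+(1-s_x(f^\pm))\delta$ are responses, and
$Qf=\hat f^+-\hat f^-+s_{x_0}(f)\delta$. Define $Q$ in the same way for Bob, and
set $M'(f,g)=M(Qf,Qg)$. For $f,g$ as above, $|M'(f,g)|\leq9\omega(M)$. Since
$\sum_aP((x,a),\beta)$ does not depend on $x$, and likewise for Bob, we have
$(Q\otimes Q)P=P$. Hence $\langle M',P\rangle=\langle M,P\rangle$.

By convexity it suffices to prove (\ref{test}) when $h(x,\cdot)$ has norm at most
$1$ and is supported on one output $a_x$ for each $x$. Let $b_y$ attain the
maximum. The matrix $M'((x,a_x),(y,b_y))$ has norm at most $9\omega(M)$ from
$\ell_\infty$ to $\ell_1$, and Grothendieck's inequality applies to it.
\end{proof}

\begin{lemma}\label{trunc}
Let $\mu$ be a response, and let $a_x$ be independent outputs with laws
$\mu(x,\cdot)$. For finitely many real functions $m_b$ on $\Omega_A$, put
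$$\Lambda=\E\max_b\Big(\sum_xm_b(x,a_x)^2\Big)^{1/2},\qquad
m_b'=m_b1_{\{|m_b|\leq2\Lambda\}},\qquad m_b''=m_b-m_b'.$$
Then
$$\max_b\sum_\alpha\mu(\alpha)m_b'(\alpha)^2\leq3\Lambda^2,\qquad
\sum_\alpha\mu(\alpha)\max_b|m_b''(\alpha)|\leq2\Lambda .$$
\end{lemma}

\begin{proof}
We may assume that $\Lambda=1$. The variables $Y_x=\max_b|m_b(x,a_x)|$ are
independent, and $\E\max_xY_x\leq1$. So with probability at least $1/2$ none of
them exceeds $2$. Restricting to the events on which exactly one exceeds $2$, we
get $1\geq\frac12\sum_x\E\,Y_x1_{\{Y_x>2\}}$. This is the second estimate.

Fix $b$, and let $S=\sum_xm_b'(x,a_x)^2$ and $u=\E S$. The summands are
independent and lie in $[0,4]$, so $\E S^2\leq u^2+4u$. H\"older's inequality
gives $u^3\leq(\E\sqrt S)^2\,\E S^2\leq u^2+4u$. Hence $u\leq3$.
\end{proof}

\begin{lemma}\label{maxima}
Let $\zeta_1,\zeta_2,\dots$ be independent copies of a random variable
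$\zeta\geq0$, and put $\Lambda_j=2^{-j/2}\,\E\max_{k\leq2^j}\zeta_k$. For
$A\geq0$ and every integer $J\geq0$,
$$\|\min(\zeta,A)\|_2\leq2\sum_{j=1}^J\Lambda_j+2^{-J/2}A .$$
\end{lemma}

\begin{proof}
Let $t_j$ be the value at $2^{-j}$ of the decreasing rearrangement of $\zeta$.
Then $\zeta\geq t_j$ with probability at least $2^{-j}$, so
$\E\max_{k\leq2^j}\zeta_k\geq t_j/2$. Therefore
$$\E\min(\zeta,A)^2\leq\sum_{j=1}^J2^{-j}t_j^2+2^{-J}A^2
\leq4\sum_{j=1}^J\Lambda_j^2+2^{-J}A^2 .\qedhere$$
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
For all $N$ and $n$,
$$v(N,n)\leq C\,n^{1/2}N^{1/4}\log(2N).$$
\end{theorem}

We begin with the case in which the two copies of $D$ in (\ref{selfdual}) are
replaced by projections.

\begin{proposition}\label{proj}
Let $\omega(M)=1$ and let $M'$ be as in Lemma~\ref{GT}. Let the measurements
$E_\alpha,F_\beta$ satisfy (\ref{size}). If $e$ and $e'$ are projections of ranks
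$r$ and $r'$, then
$$\Big|\sum_{\alpha,\beta}M'(\alpha,\beta)\Tr(eE_\alpha e'F_\beta)\Big|
\leq C\,r^{1/4}(r')^{3/4}\,n^{1/2}N^{1/4}\log(2N).$$
\end{proposition}

\begin{proof}
Assume that $r,r'\geq1$, and ignore the $\alpha$ with $E_\alpha=0$. The functions
$\nu(\alpha)=\Tr(eE_\alpha)/r$ and $\nu'(\alpha)=\Tr(e'E_\alpha)/r'$ are
responses. By (\ref{size}) there is a response $\mu$ with
\begin{equation}\label{mu}
3\mu(\alpha)\geq\nu(\alpha)+\nu'(\alpha)+\|E_\alpha\|/n .
\end{equation}
We turn Alice's operators into states by setting
$$\sigma_\alpha=\frac{e'E_\alpha e'}{r'\nu'(\alpha)}\qquad(\nu'(\alpha)>0).$$
Functions of such $\alpha$ will be regarded as random variables under the
probability $\nu'/N$. Under this probability $\E\sigma_\alpha=e'/r'$.

Fix an input $y$ of Bob, and write $F_b=F_{y,b}$ and
$m_b(\alpha)=M'(\alpha,(y,b))$. Let $\Lambda=\Lambda(y)$, $m'_b$ and $m''_b$ be as
in Lemma~\ref{trunc}. Put
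$$z_b=\sum_\alpha m_b(\alpha)E_\alpha,\qquad
\zeta(\alpha)=\max_b\|z_b\sigma_\alpha^{1/2}\|_2,$$
where the norm is the Hilbert--Schmidt norm. Define $z_b',\zeta'$ and
$z_b'',\zeta''$ in the same way from $m_b'$ and $m_b''$. The second use of the
classical bound is contained in the next lemma.

\begin{lemma}\label{back}
There are numbers $\Gamma(y)\geq\Lambda(y)$ such that
$$(\E\,\zeta'^2)^{1/2}\leq C\sqrt n\,\Gamma(y)\quad\text{for every } y,
\qquad \sum_y\Gamma(y)\leq C\log(2N).$$
\end{lemma}

To prove it, first apply (\ref{test}) to $h(x,a)=1_{\{a=a_x\}}\xi_x$, where the
$\xi_x$ are orthonormal and the $a_x$ are as in Lemma~\ref{trunc}. Taking
expectations gives $\sum_y\Lambda(y)\leq C$.

Next draw $\alpha_1,\dots,\alpha_{2^j}$ independently from $\nu'/N$, and let
$\sigma=2^{-j}\sum_k\sigma_{\alpha_k}$. The function
$h(\alpha)=E_\alpha\sigma^{1/2}$ satisfies
$$\sum_a\|h(x,a)\|_2\leq\sum_a\|E_{x,a}\|^{1/2}\Tr(\sigma E_{x,a})^{1/2}
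\leq\sqrt n .$$
Moreover $\max_b\|z_b\sigma^{1/2}\|_2\geq2^{-j/2}\max_k\zeta(\alpha_k)$. Let
$\Lambda_j(y)$ be the numbers attached to $\zeta$ in Lemma~\ref{maxima}. The
function $h$ does not depend on $y$, so (\ref{test}) gives
$\sum_y\Lambda_j(y)\leq C\sqrt n$ for each $j$.

By Minkowski's inequality, (\ref{mu}) and Lemma~\ref{trunc},
$$(\E\,\zeta''^2)^{1/2}\leq\sum_\alpha\max_b|m_b''(\alpha)|\,
\big(\|E_\alpha\|\nu'(\alpha)\big)^{1/2}\leq6\sqrt n\,\Lambda .$$
Since $\|z'_b\|\leq2N\Lambda$, we have $\zeta'\leq\min(\zeta,2N\Lambda)+\zeta''$.
Lemma~\ref{maxima} with $J=\lceil2\log_2N\rceil$ now shows that
$\Gamma(y)=\Lambda(y)+n^{-1/2}\sum_{j=1}^J\Lambda_j(y)$ has the required
properties. This proves Lemma~\ref{back}.

\medskip

We return to the proposition. The contribution of $y$ is $V'+V''$, where
$$V'=\sum_b\Tr(ez_b'e'F_b),\qquad V''=\sum_b\Tr(ez_b''e'F_b).$$
Since $\sum_b\|F_b^{1/2}e'\|_2^2=r'$, the Cauchy--Schwarz inequality gives
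$$|V'|^2\leq r'\sum_b\|F_b^{1/2}ez_b'e'\|_2^2
=r'\sum_{b,\alpha}m_b'(\alpha)\Tr(F_b\,eE_\alpha e'z_b'e).$$
Only one of the two factors $z_b'$ has been expanded. The other is now evaluated
in the state $\sigma_\alpha$:
\begin{align*}
|\Tr(F_b\,eE_\alpha e'z_b'e)|
&\leq\|F_b^{1/2}eE_\alpha^{1/2}\|_2\,\|E_\alpha^{1/2}e'z_b'\|_2\,\|F_b\|^{1/2}\\
&\leq\Tr(eE_\alpha eF_b)^{1/2}\,(r'\nu'(\alpha))^{1/2}\zeta'(\alpha)\,
\|F_b\|^{1/2}.
\end{align*}
If $\nu'(\alpha)=0$, the trace vanishes. We have
$\sum_b\Tr(eE_\alpha eF_b)=r\nu(\alpha)\leq3r\mu(\alpha)$. A second application
of Cauchy--Schwarz, with the weight $\mu$, yields
\begin{align*}
|V'|^2&\leq r'\Big(\sum_b\|F_b\|\sum_\alpha\mu(\alpha)m_b'(\alpha)^2\Big)^{1/2}
\Big(3rr'\sum_\alpha\nu'(\alpha)\zeta'(\alpha)^2\Big)^{1/2}\\
&\leq r'\,(3n\Lambda^2)^{1/2}\,(3rr'N\,\E\,\zeta'^2)^{1/2}\\
&\leq C\,r^{1/2}(r')^{3/2}\,nN^{1/2}\,\Gamma(y)^2 .
\end{align*}

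For $V''$ we bound $\tau(\alpha)=\sum_b|\Tr(eE_\alpha e'F_b)|$ in two ways:
\begin{align*}
\tau(\alpha)&\leq\sum_b\Tr(eE_\alpha eF_b)^{1/2}\Tr(e'E_\alpha e'F_b)^{1/2}
\leq3(rr')^{1/2}\mu(\alpha),\\
\tau(\alpha)&\leq\|E_\alpha e'\|_2\sum_b\|e'F_b\|_2
\leq\big(r'\nu'(\alpha)\|E_\alpha\|\big)^{1/2}(nr')^{1/2}\leq3nr'\mu(\alpha).
\end{align*}
Taking the geometric mean and using Lemma~\ref{trunc}, we get
$$|V''|\leq6r^{1/4}(r')^{3/4}n^{1/2}\Lambda .$$
Summation over $y$ finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $\omega(M)=1$, and write $P$ as in (\ref{selfdual}). Interchanging $e$ and
$e'$ conjugates the sum in Proposition~\ref{proj}. So we may always give the
exponent $3/4$ to the smaller rank.

Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $D$, completed by
zeros. Write $D=\sum_{j\geq0}D_j$, where $D_j$ carries those with
$2^j\leq i<2^{j+1}$. Then $D_j$ is $\lambda_{2^j}$ times a convex combination of
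projections of rank at most $2^j$. The numbers $c_j=2^{j/2}\lambda_{2^j}$ satisfy
$\sum_jc_j^2\leq2\Tr D^2=2$. Hence
\begin{align*}
|\langle M,P\rangle|=|\langle M',P\rangle|
&\leq Cn^{1/2}N^{1/4}\log(2N)\sum_{j,k\geq0}c_jc_k\,2^{-|j-k|/4}\\
&\leq Cn^{1/2}N^{1/4}\log(2N).
\end{align*}
\qed

\begin{remark}
The proof uses the number of inputs of only one party. For $N=n$ the bound is
$O(n^{3/4}\log n)$, so linearly many inputs are far from enough for the question
in \cite{BRSW}.
\end{remark}

The next example shows that Theorem~\ref{main} is sharp at $N=n^2$, apart from
logarithms. Random vectors were used in \cite{JP,Reg} with coefficients that are
linear in their inner products. We use the squared moduli.

\begin{theorem}\label{bases}
For every $n$ there are a Bell functional $M$ with $n^2$ inputs and $n$ outputs,
and a strategy $P$ of local dimension $n$, such that
$$\langle M,P\rangle\geq\frac{n}{48\log^2(7n)}\;\omega(M)>0 .$$
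\end{theorem}

\begin{proof}
Let $N=n^2$. For $x=1,\dots,N$, let $(u_{x,a})_{a\leq n}$ be independent Haar
distributed orthonormal bases of $\mathbb C^n$. Put
$$\Phi_\alpha=u_\alpha u_\alpha^*-I/n,\qquad
M(\alpha,\beta)=\Tr(\Phi_\alpha\Phi_\beta).$$
Take $D=I/\sqrt n$ and $E_\alpha=F_\alpha=u_\alpha u_\alpha^*$ in
(\ref{selfdual}). Then $P=M/n+1/n^2$. The entries of $M$ sum to zero, and $M$ is
positive semidefinite with trace $N(n-1)$ and rank at most $n^2-1$. Therefore
$$\langle M,P\rangle=\frac1n\sum_{\alpha,\beta}M(\alpha,\beta)^2
\geq\frac{N^2(n-1)}{n(n+1)}\geq\frac{n^3}3 .$$
On the other hand, $0<\omega(M)\leq\max_{(a_x)}\|\sum_x\Phi_{x,a_x}\|_2^2$.

Let $B$ be Hermitian and traceless, with eigenvalues $b_i$ and $\|B\|_2=1$. A
standard complex Gaussian vector can be written as $g=|g|u$, where $u$ is uniform
on the sphere and independent of $|g|$. Jensen's inequality gives
$$\E\,e^{n\langle u,Bu\rangle/2}\leq\E\,e^{\langle g,Bg\rangle/2}
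=\prod_i(1-b_i/2)^{-1}\leq e^{1/4}.$$
Let $\mathcal N$ be a $\frac12$-net of the set of such $B$, with
$|\mathcal N|\leq5^{n^2}$. By independence,
$$\E\max_{(a_x)}\max_{B\in\mathcal N}
\exp\Big(\frac n2\sum_x\Tr(\Phi_{x,a_x}B)\Big)
\leq n^N5^{n^2}e^{N/4}\leq(7n)^{n^2}.$$
So for some choice of the bases, $\|\sum_x\Phi_{x,a_x}\|_2\leq4n\log(7n)$ for all
$(a_x)$. For that choice $\omega(M)\leq16n^2\log^2(7n)$.
\end{proof}

\begin{corollary}
Let $(N_n)$ be a sequence of positive integers. Then $v(N_n,n)\geq n^{1-o(1)}$ if
and only if $N_n\geq n^{2-o(1)}$. The least $N$ for which
$v(N,n)\geq n/(48\log^2(7n))$ lies between $n^2/(C\log^{12}n)$ and $n^2$.
\end{corollary}

\begin{proof}
The lower bounds on the number of inputs follow from Theorem~\ref{main}. For the
converse, apply Theorem~\ref{bases} with $\min(n,\lfloor\sqrt{N_n}\rfloor)$ in
place of $n$.
\end{proof}

\section{Nonlocal games}

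The functional in Theorem~\ref{bases} has entries of both signs. In this section
we show that no fixed power of $n$ is enough when the entries are nonnegative.

\begin{theorem}\label{games}
If $c\geq2$ and $N\leq n^c$, then
$$v_+(N,n)\leq C\,n^{1-1/(Cc\log c)} .$$
\end{theorem}

In particular, a game that matches the ratio $n/\log^2n$ of the Khot--Vishnoi
game has at least $\exp\big(\log^2n/(C(\log\log n)^2)\big)$ inputs when $n$ is
large. We will deduce Theorem~\ref{games} from the following estimate.

\begin{theorem}\label{power}
Let $0<\gamma\leq1/2$, and put $J=1+\lceil\gamma^{-1}\log\gamma^{-1}\rceil$ and
$\Delta=(3Nn^2)^\gamma$. Then
$$v_+(N,n)^{2J+1}\leq C\,\Delta^3(32n)^{2J}.$$
\end{theorem}

The proof needs a localized form of the classical bound, which comes from the
correlated sampling of Kleinberg and Tardos \cite{KT}. From now on $x$ may denote
an input of either party, and $\Omega$ is the disjoint union of $\Omega_A$ and
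$\Omega_B$.

\begin{lemma}\label{pack}
For every game $G$ there are weights $\tau(x)\geq0$ on the inputs of the two
parties, with $\sum_x\tau(x)\leq2\omega(G)$, such that all subresponses $f,g$
satisfy
$$G(f,g)\leq\sum_{(x,a)\in\Omega_A}\tau(x)f(x,a)
+\sum_{(y,b)\in\Omega_B}\tau(y)g(y,b).$$
\end{lemma}

\begin{proof}
A partial assignment $\xi$ gives an output to each input in some set
$\operatorname{dom}\xi$. Let $G(\xi)$ be the value of the corresponding pair of
subresponses. Suppose that $c_\xi\geq0$ and that
$\sum_{\xi:\,x\in\operatorname{dom}\xi}c_\xi\leq1$ for every $x$. Give the
assignments independent exponential clocks with rates $c_\xi$. Answer each input
according to the earliest assignment whose domain contains it, and arbitrarily if
there is none. Two inputs in $\operatorname{dom}\xi$ both follow $\xi$ with
probability at least $c_\xi/2$. As $G\geq0$, we get
$\sum_\xi c_\xi G(\xi)\leq2\omega(G)$.

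Linear programming duality gives weights $\tau\geq0$ of total mass at most
$2\omega(G)$, with $G(\xi)\leq\sum_{x\in\operatorname{dom}\xi}\tau(x)$ for every
$\xi$. Now average over a random $\xi$ drawn from $f$ and $g$, independently for
each input.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{power}.}
Fix a game $G$ and a strategy of size at most $n$. Write $\omega=\omega(G)$ and
$\langle G,P\rangle=R\omega$, with $R>0$. In the case of dimension at most $n$,
we may take every measurement to be an extreme point, because the value is linear
in each of them. The nonzero operators of an extreme measurement are linearly
independent, so there are at most $n^2$ of them. Pass to the form
(\ref{selfdual}) and delete the outputs whose operator is zero. In both cases
$\Omega_A$ and $\Omega_B$ now have at most $W=Nn^2$ elements each, and the
classical value is still at most $\omega$. We write $E_\alpha$ for the operators
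of both parties.

\smallskip
\emph{Step 1: the Hilbert space factorization.} Put
$$p(\alpha)=\langle E_\alpha,1\rangle,\qquad
\rho(\alpha)=\|E_\alpha\|+np(\alpha),\qquad
Z_\alpha=\sqrt n\,E_\alpha/\rho(\alpha).$$
Then $\sum_a\rho(x,a)\leq2n$. Also $\langle Z_\alpha,Z_\alpha\rangle\leq1$, since
$\langle E_\alpha,E_\alpha\rangle\leq\|E_\alpha\|p(\alpha)$.

For fixed $x$, the Gram matrix of the vectors $E_{x,a}/\sqrt{p(x,a)}$ has
nonnegative entries and fixes the positive vector $\sqrt{p(x,\cdot)}$. So its
norm is $1$. Since $n/\rho\leq1/p$, it follows that
\begin{equation}\label{bessel}
\sum_a\rho(x,a)\langle Z_{x,a},\xi\rangle^2\leq\langle\xi,\xi\rangle
\qquad\text{for every Hermitian }\xi .
\end{equation}

Let $\tilde G(\alpha,\beta)=G(\alpha,\beta)\rho(\alpha)\rho(\beta)/n$. Then
$R\omega=\sum\tilde G(\alpha,\beta)\langle Z_\alpha,Z_\beta\rangle$. Because
$\rho/2n$ is a subresponse, $\sum\tilde G(\alpha,\beta)\leq4n\omega$. Put
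$t=R/8n\leq1$ and
$$w(\alpha,\beta)=\tilde G(\alpha,\beta)\,
1_{\{\langle Z_\alpha,Z_\beta\rangle\geq t\}}.$$
The discarded entries contribute at most $4n\omega t=R\omega/2$. So the total
mass $|w|$ of $w$ is at least $R\omega/2$.

With $\tau$ from Lemma~\ref{pack}, let
$\mu_0(x,a)=\tau(x)\rho(x,a)/4n\omega$. Its total mass is at most $1$. Suppose
that $\theta>0$ and that $S\subset\Omega$ satisfies
$\sum_{a:\,(x,a)\in S}\rho(x,a)\leq1/\theta$ for every $x$. Lemma~\ref{pack},
applied to the subresponses $\theta\rho1_S$, gives
\begin{equation}\label{small}
\sum_{\alpha\in S\cap\Omega_A}\ \sum_{\beta\in S\cap\Omega_B}w(\alpha,\beta)
\leq\frac{4\omega}{\theta}\,\mu_0(S).
\end{equation}

\smallskip
\emph{Step 2: a change of density.} Choose a probability $\mu$ on $\Omega_A$ with
$$3\mu(\alpha)\geq\mu_0(\alpha)+\frac1{|w|}\sum_\beta w(\alpha,\beta)+\frac1W ,$$
and define $\mu$ on $\Omega_B$ symmetrically. Let $s=2-\gamma$. Among the
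functions $\phi\geq0$ on $\Omega$ with
$\sum_{\Omega_A}\mu\phi^s=\sum_{\Omega_B}\mu\phi^s=1$, choose one that maximizes
$$\lambda=\sum_{\alpha,\beta}w(\alpha,\beta)\phi(\alpha)\phi(\beta).$$
The function $\phi=1$ is admissible, so $\lambda\geq|w|$. Since $\phi^s\leq3W$,
we have $\phi^\gamma\leq\Delta$. Hence
\begin{equation}\label{square}
\sum_{\Omega_A}\mu\phi^2\leq\Delta,\qquad\sum_{\Omega_B}\mu\phi^2\leq\Delta .
\end{equation}

Consider the probability
$\Pi(\alpha,\beta)=w(\alpha,\beta)\phi(\alpha)\phi(\beta)/\lambda$. The equality
case of H\"older's inequality gives
$\sum_\beta w(\alpha,\beta)\phi(\beta)=\lambda\mu(\alpha)\phi(\alpha)^{s-1}$, and
likewise for Bob. So both marginals of $\Pi$ are given by $\pi=\mu\phi^s$. By the
maximality of $\lambda$,
$$|\E_\Pi f(\alpha)g(\beta)|\leq\|f\|_{L_s(\pi)}\|g\|_{L_s(\pi)} .$$
Let $T$ be the Markov operator of $\Pi$, and let a prime denote the conjugate
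exponent. Then $T$ and $T^*$ are contractions from $L_s$ to $L_{s'}$, and from
$L_1$ to $L_1$. By the Riesz--Thorin theorem, they are contractions from $L_u$ to
$L_v$ whenever $u'\geq s'$ and $v'=(1-\gamma)u'$.

Let $T_J$ be the alternating product $\cdots TT^*T$ of $J$ factors. It is a
contraction from $L_u$ to $L_{s'}\subset L_2$, where $u'=s'(1-\gamma)^{1-J}$. Our
choice of $J$ gives $2/u'\leq(1-\gamma)^{J-1}\leq\gamma$. We compute the
Hilbert--Schmidt norm of $T_J$ on point masses. The singular values $s_i$ of $T$
then satisfy
\begin{equation}\label{schatten}
\sum_is_i^{2J}=\sum_{\beta:\,\pi(\beta)>0}\pi(\beta)
\big\|T_J\big(1_\beta/\pi(\beta)\big)\big\|_2^2
\leq\sum_\beta\pi(\beta)^{1-2/u'}\leq W^\gamma\leq\Delta .
\end{equation}

\smallskip
\emph{Step 3: few outputs carry the mass.} Put $\theta=(t/4)^{2J}/\Delta$ and
$\pi(x)=\sum_a\pi(x,a)$. Call $(x,a)$ \emph{light} if
$\pi(x,a)\leq\theta\rho(x,a)\pi(x)$, and \emph{heavy} otherwise. Every set of
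heavy points satisfies the hypothesis of (\ref{small}).

Let $B$ be the set of light points in $\Omega_A$. Write
$\E_\Pi fg=\sum_is_i(\E_\pi ff_i)(\E_\pi gg_i)$, with orthonormal systems $(f_i)$
and $(g_i)$. Put $U_i=\E_\pi(f_i1_BZ)$ and $V_i=\E_\pi(g_iZ)$. In the norm of the
inner product $\langle\cdot,\cdot\rangle$, Bessel's inequality gives
$\sum_i\|U_i\|^2\leq1$ and $\sum_i\|V_i\|^2\leq1$. For a unit vector $\xi$,
(\ref{bessel}) gives
$$\langle U_i,\xi\rangle^2\leq\E_\pi1_B\langle Z,\xi\rangle^2
\leq\theta\sum_x\pi(x)\sum_a\rho(x,a)\langle Z_{x,a},\xi\rangle^2\leq\theta .$$
Thus $\|U_i\|^2\leq\theta$ for every $i$. Define $k$ by $1/k=1/2-1/(2J)$. Then
$(\sum_i\|U_i\|^k)^{1/k}\leq\theta^{1/2J}$. We have
$\langle Z_\alpha,Z_\beta\rangle\geq t$ on the support of $\Pi$. So H\"older's
inequality and (\ref{schatten}) yield
$$t\,\pi(B)\leq\E_\Pi1_B(\alpha)\langle Z_\alpha,Z_\beta\rangle
=\sum_is_i\langle U_i,V_i\rangle\leq(\Delta\theta)^{1/2J}=t/4 .$$
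The same holds for Bob. Hence $\alpha$ and $\beta$ are both heavy with
$\Pi$-probability at least $1/2$.

\smallskip
\emph{Step 4: rounding.} Let $L=24\Delta$. By the choice of $\mu$ and by
(\ref{square}),
$$\Pi\{\phi(\beta)<\phi(\alpha)/L\}
\leq\frac1{L\lambda}\sum_{\alpha,\beta}w(\alpha,\beta)\phi(\alpha)^2
\leq\frac{3|w|\Delta}{L\lambda}\leq\frac18 ,$$
and the same holds with $\alpha$ and $\beta$ interchanged. So with
$\Pi$-probability at least $1/4$, both points are heavy and
$\phi(\alpha)\phi(\beta)\leq L\min(\phi(\alpha)^2,\phi(\beta)^2)$. Apply
(\ref{small}) to the set of heavy points at which $\phi^2>u$, and integrate over
$u>0$. This gives
\begin{align*}
\frac\lambda4&\leq L\sum_{\alpha,\beta\ \mathrm{heavy}}w(\alpha,\beta)
\min(\phi(\alpha)^2,\phi(\beta)^2)\\
&\leq\frac{4L\omega}\theta\sum_\Omega\mu_0\phi^2
\leq\frac{24L\Delta\,\omega}{\theta}.
\end{align*}
Since $\lambda\geq R\omega/2$, we conclude that
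$R\leq C\Delta^2/\theta=C\Delta^3(32n/R)^{2J}$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{games}.}
Take $\gamma=1/(18c)$. Since $3Nn^2\leq n^{3c}$, we have $\Delta^3\leq n^{1/2}$.
Theorem~\ref{power} gives $v_+(N,n)\leq Cn^{1-1/(4J+2)}$, and $J\leq Cc\log c$.
\qed

\medskip

We now show that the loss in the exponent does tend to zero like a power of
$1/c$. The game below is the Khot--Vishnoi game with the Boolean cube replaced by
a space of quadratic forms. The use of low degree polynomials for this purpose
goes back to the short code of \cite{BGH}. The quantum strategy follows
\cite{BRSW}.

\begin{theorem}\label{quad}
Let $q$ be a power of $2$, let $m\geq2$, and put $n=q^m$. There are a game $G$
with $n^{(m-1)/2}$ inputs and $n$ outputs, and a strategy $P$ of local dimension
$n$, such that
$$\omega(G)\leq3/n,\qquad\langle G,P\rangle\geq n^{-C/\sqrt m}.$$
\end{theorem}

Let $\chi(s)=(-1)^{\operatorname{tr}s}$, where $\operatorname{tr}$ is the trace
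from $\F_q$ to $\F_2$. For a function $F$ on $\F_q^{m\times m}$, let $F^{=k}$ be
the part of its Fourier expansion on the characters $X\mapsto\chi(\Tr(BX))$ with
$B$ of rank $k$. A \emph{restriction of order $k$} is a coset of a space
$\{X:XU=0,\ X^{t}U'=0\}$, where $U,U'$ are subspaces of $\F_q^m$ with
$\dim U+\dim U'=k$. We use the following level inequality of Evra, Kindler and
Lifshitz. Norms and means refer to the uniform probability.

\begin{proposition}[\cite{EKL}]\label{level}
Let $F:\F_q^{m\times m}\to\{0,1\}$ have mean at most $\delta$ on every
restriction of order at most $k$. If $\ell\geq4$ is a power of $2$, then
$$\|F^{=k}\|_2^2\leq q^{Ck^2\ell}\,\delta^{1-2/\ell}\,\E F .$$
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{quad}.}
Let $\mathcal Q$ be the space of quadratic forms on $\F_q^m$. The squares of
linear forms make up a subspace $\mathcal H$ with $n$ elements, because the
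characteristic is $2$. The inputs are the $n^{(m-1)/2}$ cosets of $\mathcal H$,
and the outputs for a coset are its elements. Let $g=\sum_{j=1}^rl_jl_j'$, where
the $l_j,l_j'$ are independent uniform linear forms and $r$ will be chosen below.
Put
$$G(a,b)=\frac n{|\mathcal Q|}\,\mathbb P(g=a+b)\qquad(a,b\in\mathcal Q).$$

For $a\in\mathcal Q$ let $u_a=n^{-1/2}(\chi(a(z)))_{z\in\F_q^m}$. Since
$\chi(s^2)=\chi(s)$, the vectors belonging to a coset of $\mathcal H$ form an
orthonormal basis of $\mathbb R^n$. Measuring a maximally entangled state in
these bases gives $P(a,b)=\langle u_a,u_b\rangle^2/n$. Thus
$$\langle G,P\rangle=\E_g\big(\E_z\chi(g(z))\big)^2
\geq\big(\E_z\E_g\chi(g(z))\big)^2\geq q^{-2r}.$$

A pair of deterministic responses is a pair of sets $S,S'\subset\mathcal Q$, each
meeting every coset of $\mathcal H$ exactly once. For a matrix $X$ write
$a_X(z)=z^tXz$. Put $F(X)=1_S(a_X)$ and $F'(X)=1_{S'}(a_X)$; both have mean
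$1/n$. The value of the pair is
$$n\,\E\,F(X)F'\Big(X+\sum_{j\leq r}l_jl_j'^{\,t}\Big),$$
where $X$ is uniform. Averaging over the $l_j,l_j'$ multiplies a character of
rank $k$ by $q^{-rk}$. So the value is at most
\begin{equation}\label{levels}
n\sum_{k\geq0}q^{-rk}\|F^{=k}\|_2\|F'^{=k}\|_2 .
\end{equation}

The space $\{X:XU=0,\ X^tU'=0\}$ contains $ll^t$ for every $l$ orthogonal to
$U+U'$, and $a_{ll^t}=l^2$. If the order is at most $k$, the image of this space
in $\mathcal Q$ therefore contains a subgroup of $\mathcal H$ with at least
$q^{m-k}$ elements. Each coset of that subgroup meets $S$ at most once. Hence $F$
satisfies the hypothesis of Proposition~\ref{level} with $\delta=q^{k-m}$, and so
does $F'$.

For $1\leq k\leq\sqrt m$, take for $\ell$ a power of $2$ between $4\sqrt m/k$ and
$8\sqrt m/k$. We get
$$\|F^{=k}\|_2^2\leq q^{Ck^2\ell+k+2m/\ell}\,n^{-2}\leq q^{C_1k\sqrt m}\,n^{-2},$$
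with an absolute constant $C_1\geq1$. Choose $r=\lceil C_1\sqrt m\rceil+1$. In
the sum in (\ref{levels}), the term $k=0$ equals $n^{-2}$. The terms with
$1\leq k\leq\sqrt m$ add up to at most $n^{-2}\sum_{k\geq1}q^{-k}\leq n^{-2}$.
For the remaining terms $q^{-rk}\leq1/n$, so by Parseval's identity they add up
to at most $n^{-2}$. Thus $\omega(G)\leq3/n$. Finally,
$q^{-2r}\geq n^{-C/\sqrt m}$. \qed

\begin{corollary}\label{super}
Let $(N_n)$ be a sequence of positive integers. Then
$v_+(N_n,n)\geq n^{1-o(1)}$ if and only if $\log N_n/\log n\to\infty$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{games}. For sufficiency, let $m$ be the
integer part of $\min(\log N_n/\log n,\sqrt{\log_2n})$, so that $m\to\infty$. Let
$q$ be the largest power of $2$ with $q^m\leq n$. Then
$q^m>2^{-m}n=n^{1-o(1)}$, and Theorem~\ref{quad} applies.
\end{proof}

\begin{remark}
Corollary~\ref{super} can also be obtained without Proposition~\ref{level}. Play
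$s$ copies of the Khot--Vishnoi game with $k$ outputs and noise $\eta$ in
parallel. There are $n=k^s$ outputs and at most $2^{ks}$ inputs, and the product
strategy wins with probability at least $(1-2\eta)^{2s}$. The classical bound
$n^{-\eta/(1-\eta)}$ of \cite{BRSW} still applies, since its proof uses only that
a deterministic response is a subset of a cube of density $1/n$. With
$1-2\eta=1/\log_2k$, the ratio is at least $n(4\log_2^2k)^{-s}$. It suffices to
let $k$ grow slowly.
\end{remark}

\begin{remark}
Two finer questions are not settled here. For $N$ well below $n^2$, our bounds on
$v(N,n)$ are $N^{1/2}$ and $n^{1/2}N^{1/4}$, up to logarithms. For games, the
least exponent $c$ such that $n^c$ inputs give a ratio $n^{1-\varepsilon}$ for
all large $n$ lies between $1/(C\varepsilon\log(1/\varepsilon))$ and
$C/\varepsilon^2$ when $\varepsilon$ is small.
\end{remark}

\end{document}
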